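# A short construction of the holomorphic vertex operator algebra of type $A_{6,7}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lam and Shimakura constructed a holomorphic vertex operator algebra of central charge 24 with weight one Lie algebra $A_{6,7}$, as a $\mathbb Z_7$-orbifold of the Leech lattice vertex operator algebra. We give a one-page proof of their theorem. A parity argument shows that every root of the orbifold has norm $2/7$. The Killing form identity then becomes a linear equation for the dimension, and it also determines the type and the level. The proof uses no enumeration of lattice vectors, no orbifold dimension formula and no part of Schellekens' list.

## 1. Introduction

A vertex operator algebra (VOA) is *strongly regular* if it is rational, $C_2$-cofinite, self-dual and of CFT type. The symbol $X_{n,k}$ denotes a simple Lie algebra of type $X_n$ at level $k$. The *norm* of a vector $x$ is $(x,x)$.

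**Theorem 1** (Lam–Shimakura [LS1]). *There is a strongly regular holomorphic VOA of central charge $24$ whose weight one Lie algebra has type $A_{6,7}$. It is a $\mathbb Z_7$-orbifold of the VOA $V_\Lambda$ of the Leech lattice $\Lambda$.*

We prove this in the following form. It covers the particular automorphism used in [LS1], as we check in §4.

**Theorem 2.** *Let $\tau$ be an isometry of $\Lambda$ of order $7$ whose fixed lattice $\Lambda^\tau$ has rank $6$, and let $\hat\tau\in\operatorname{Aut}V_\Lambda$ be a standard lift. Suppose that $v,w\in\Lambda^\tau$ satisfy*
$$
7\mid (v,v),\qquad 7\nmid (v,w). \tag{$*$}
$$
*Then $g=\exp(-2\pi i\,v_{(0)}/7)\,\hat\tau$ has order $7$. The orbifold of $V_\Lambda$ by $g$ exists, and it is a strongly regular holomorphic VOA of central charge $24$ with weight one Lie algebra $A_{6,7}$.*

**Theorem 2 implies Theorem 1.** In the standard model of $\Lambda$ there is an orthogonal basis $e_1,\dots,e_{24}$ of $\mathbb R^{24}$ with $(e_i,e_i)=2$ and $e_i\pm e_j\in\Lambda$. The Mathieu group $M_{24}$ acts on $\Lambda$ by permuting this basis, and it contains an element $\tau$ of cycle type $1^37^3$ [CS, Chs. 10–11]. This element has six cycles, so $\Lambda^\tau$ has rank 6. Number the basis so that $\tau$ fixes $e_1,e_2,e_3$, and take
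$$
v=e_1+2e_2+3e_3=(e_1+e_3)+2(e_2+e_3),\qquad w=2e_1 .
$$
Then $(v,v)=28$ and $(v,w)=4$. $\square$

### Earlier proofs

The Lie algebra $A_{6,7}$ is one of the 71 on Schellekens' list [Sch]. The existence proofs known to us are of three kinds.

1. **Explicit roots.** Lam and Shimakura [LS1] use generators of the Golay code to determine $(1-\tau^r)\Lambda$, and hence the multiplicities in the twisted modules. They then compute a basis of the projection of $\Lambda$ to the fixed space. Finally they enumerate the 42 shortest vectors in six cosets of this projection.

2. **Simple current extensions.** Höhn [H] glues a lattice VOA to a fixed-point subalgebra of the VOA of a coinvariant lattice. This requires the irreducible modules, fusion group and quadratic form of that subalgebra, which are determined in [LS2, Lam].

3. **Uniform orbifold constructions.** Möller and Scheithauer [MS] find $\dim V_1$ from an orbifold dimension formula. For order 7 that formula goes back to [Mö]; see also [EMS2]. They identify $V_1$ using Schellekens' list and Kac's theory of finite order automorphisms. Höhn and Möller [HM] classify the "short" automorphisms of Niemeier lattice VOAs and their orbifolds, partly by computer. Related approaches, through Lorentzian lattices and deep holes, are in [CLM, LM].

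### What is new

The contribution is the proof. It shows that **the roots can be counted without finding any of them**, because they all have the same known length.

We use three general results, stated in §2. Each is already used in [LS1], the third through its consequence $h^\vee/k=(\dim V_1-24)/24$. The three lattice computations of [LS1, Lemmas 3.3–3.5] are replaced by the parity check (1) below, and no further theorem is brought in to do their work. In particular, we need neither the representation theory in (2) nor the dimension formula and classifications in (3).

The form of the automorphism $g$ and the role of the norm $2/7$ come from [LS1]. Condition $(*)$ expresses that $g$ is short in the sense of [HM], so we claim no novelty for the statement of Theorem 2. Counting roots with a weight two modular identity is Venkov's method for the Niemeier lattices [CS, Ch. 18]. It was carried over to VOAs in [Sch, DM].

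## 2. Three standard results

### (A) Twisted modules of a lattice VOA

See [Le], [DL] and [Li, Proposition 5.4]; a summary is given in [LM, §3].

Let $L$ be a positive definite even unimodular lattice, and let $\nu$ be an isometry of odd prime order $p$. A standard lift $\hat\nu\in\operatorname{Aut}V_L$ is a lift that fixes $e^\lambda$ for every $\lambda\in L^\nu$. Such a lift exists and has order $p$.

Put $\mathfrak t=\mathbb C\otimes L^\nu\subset (V_L)_1$, and let $\pi=\frac1p\sum_{j=0}^{p-1}\nu^j$ be the orthogonal projection onto $\mathfrak t$. For $u\in\mathbb Q\otimes L^\nu$, the automorphism $\sigma_u=\exp(-2\pi i\,u_{(0)})$ commutes with $\hat\nu$. The unique irreducible $\sigma_u\hat\nu$-twisted $V_L$-module has the form
$$
\bigoplus_{\alpha\in u+\pi L}\ \bigoplus_{m\in\mathbb Z_{\ge 0}} S_m\otimes e^\alpha\otimes T .
$$
Here $S_m$ and $T\neq0$ are finite-dimensional, and $S_0=\mathbb C$. On the summand indexed by $(\alpha,m)$,
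$$
x_{(0)}=(x,\alpha)\quad (x\in\mathfrak t),\qquad L_0=\rho+\frac{(\alpha,\alpha)}2+\frac mp .
$$
The constant is $\rho=\frac1{4p^2}\sum_{j=1}^{p-1}j(p-j)d_j$, where $d_j$ is the multiplicity of $e^{2\pi ij/p}$ as an eigenvalue of $\nu$.

### (B) The cyclic orbifold construction

See [EMS1, §5], which builds on [Mi, CM].

Let $U$ be a strongly regular holomorphic VOA, and let $g$ be an automorphism of prime order $p$. For $1\le r\le p-1$ let $M^r$ be the irreducible $g^r$-twisted module. Suppose that all $L_0$-eigenvalues on each $M^r$ lie in $\frac1p\mathbb Z_{>0}$. Then the $U^g$-module
$$
U^g\oplus\bigoplus_{r=1}^{p-1}(M^r)_{\mathbb Z}
$$
is a strongly regular holomorphic VOA extending $U^g$, with the same conformal vector. The subscript $\mathbb Z$ denotes the part of integral weight. This VOA is the *orbifold* of $U$ by $g$.

### (C) The Killing form identity

See [DM, §2 and Corollary 2.3].

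Let $V$ be a strongly regular holomorphic VOA of central charge 24. The Lie algebra $V_1$ has bracket $[a,b]=a_{(0)}b$ and a nondegenerate invariant symmetric form, defined by $a_{(1)}b=\langle a,b\rangle\mathbf 1$. Its Killing form is
$$
\kappa(a,b)=\frac{\dim V_1-24}{12}\,\langle a,b\rangle .
$$

This identity involves no classification, and we recall the reason for it. Let $E_2=1-24q-\cdots$ be the weight two Eisenstein series. By Zhu's recursion formula and modularity theorem [Z],
$$
\operatorname{tr}_V a_{(0)}b_{(0)}q^{L_0-1}-\tfrac1{12}\langle a,b\rangle\,E_2\operatorname{tr}_V q^{L_0-1}
$$
is a weakly holomorphic modular form of weight 2 for $SL_2(\mathbb Z)$. Its constant term vanishes by the residue theorem, and this is the identity.

## 3. Proof of Theorem 2

Put $f=v/7$, so that $g=\sigma_f\hat\tau$. The two factors commute, and $\sigma_f^7=\sigma_v=1$ because $v\in\Lambda$. Since $\Lambda$ has no vectors of norm 2, we have $(V_\Lambda)_1=\mathbb C\otimes\Lambda$, and $g$ acts on this space as $\tau$. Hence $g$ has order 7, and
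$$
(V_\Lambda^g)_1=\mathfrak t=\mathbb C\otimes\Lambda^\tau .
$$
This is an abelian Lie algebra of dimension 6, on which $\langle\,,\rangle$ equals the lattice form $(\,,)$.

For $1\le r\le6$ we have $g^r=\sigma_{rf}\hat\tau^r$. The isometry $\tau^r$ has the same fixed lattice and the same projection $\pi$ as $\tau$, and $\hat\tau^r$ is a standard lift of it. So (A) describes the $g^r$-twisted module $M^r$, with $\alpha$ running over $rf+\pi\Lambda$. As $\tau^r$ is defined over $\mathbb Q$, each primitive seventh root of unity is an eigenvalue of multiplicity $18/6=3$. Thus
$$
\rho=\frac{3\,(6+10+12+12+10+6)}{4\cdot49}=\frac67 .
$$

**Step 1. Every twisted vector of weight one has a $\mathfrak t$-weight of norm $2/7$.**

Let $\alpha=rf+\pi x$, with $x\in\Lambda$ and $1\le r\le 6$. Then
$$
(\alpha,w)=\frac{r(v,w)}7+(x,w)
$$
is not an integer, so $\alpha\ne0$. Using $(\pi x,\pi x)=(x,\pi x)$ and $(x,\tau^jx)=(x,\tau^{-j}x)$, we get
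$$
7(\alpha,\alpha)=r^2\,\frac{(v,v)}7+2r(v,x)+(x,x)+2\sum_{j=1}^3(x,\tau^jx). \tag{1}
$$
Every term on the right is an even integer, because $\Lambda$ is even and $7\mid(v,v)$. Hence $(\alpha,\alpha)=2n/7$ for an integer $n\ge1$. On the summand $(\alpha,m)$ of $M^r$ we therefore have
$$
L_0=\frac{6+n+m}{7}. \tag{2}
$$

So (B) applies. The orbifold $V$ exists and is strongly regular and holomorphic of central charge 24, with
$$
V_1=\mathfrak t\oplus\mathfrak m,\qquad \mathfrak m=\bigoplus_{r=1}^6(M^r)_1 .
$$
The weight (2) equals 1 exactly when $n=1$ and $m=0$. Thus $\operatorname{ad}\mathfrak t$ is diagonalizable on $\mathfrak m$, and all its weights there have norm $2/7$. At this point we do not yet know that $\mathfrak m\neq0$.

**Step 2. The dimension of $V_1$ is 48.**

Let $d=\dim V_1$, and let $x_1,\dots,x_6$ be an orthonormal basis of $\mathfrak t$. The operator $\sum_i(\operatorname{ad}x_i)^2$ acts on a vector of $\mathfrak t$-weight $\alpha$ by the scalar $(\alpha,\alpha)$. So it is $0$ on $\mathfrak t$ and $2/7$ on $\mathfrak m$. Taking its trace and using (C) gives
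$$
\frac27\,(d-6)=\sum_{i=1}^6\kappa(x_i,x_i)=6\cdot\frac{d-24}{12}. \tag{3}
$$
Hence $d=48$.

**Step 3. The type is $A_6$ and the level is 7.**

By (C) we now have $\kappa=2\langle\,,\rangle$. This form is nondegenerate, so $V_1$ is semisimple by Cartan's criterion. By Step 1, $\mathfrak t$ is ad-diagonalizable and equal to its own centralizer. It is therefore a Cartan subalgebra, and $V_1$ has rank 6. All roots have norm $2/7$, so every simple ideal is simply laced.

Take a simple ideal, with Coxeter number $h$ and level $k$, and let $\alpha$ be one of its roots. The coroot is $\alpha^\vee=2\alpha/(\alpha,\alpha)=7\alpha$. The definition of the level and the usual formula for the Killing form give
$$
2k=\langle\alpha^\vee,\alpha^\vee\rangle=14,\qquad 4h=\kappa(\alpha^\vee,\alpha^\vee)=28 .
$$
So $k=h=7$. The Coxeter numbers of types $D$ and $E$ are even, and that of $A_n$ is $n+1$. Hence the ideal has type $A_{6,7}$. It has rank 6, so it is all of $V_1$. $\blacksquare$

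## 4. Complements

Nothing in this section is needed for Theorems 1 and 2.

### The automorphism of Lam and Shimakura

In [LS1, §3], $\tau\in M_{24}$ has cycle type $1^37^3$, fixes $e_1$, and preserves the octad $O=\{17,\dots,24\}$. Write $e_X=\sum_{i\in X}e_i$ and $\Omega=\{1,\dots,24\}$. The vector $f$ chosen there is $v/7$, where
$$
v=\left(\tfrac14e_\Omega-e_1\right)+2e_1+\tfrac12e_O .
$$
The three summands are among the standard generators of $\Lambda$, and each is fixed by $\tau$. In orthonormal coordinates, $v=(5,1^{15},3^8)/\sqrt8$. So $(v,v)=14$ and $(v,2e_1)=5$, and $(*)$ holds. Theorem 2 therefore proves [LS1, Propositions 4.3 and 4.4] for exactly the VOA considered there.

### The twisted sectors

The information about the twisted sectors that [LS1] obtains by computation now follows from the theorem.

**Corollary 3.** *In the setting of Theorem 2, let $1\le r\le6$. Then $M^r$ has lowest weight $1$, its weight one space has dimension $7$, and its multiplicity space $T$ has dimension $1$.*

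*Moreover, there are vectors $\beta_i$ $(i\in\mathbb Z/7)$, with Gram matrix $\frac17$ times the affine Cartan matrix of type $A_6$, such that for every $r$ the vectors of norm $2/7$ in $rf+\pi\Lambda$ are the seven sums $\beta_i+\dots+\beta_{i+r-1}$.*

*Proof.* We have $7f\in\pi\Lambda$, and $f\notin\pi\Lambda$ by Step 1. So $\deg(rf+\pi x)=r$ defines a homomorphism $\mathbb Zf+\pi\Lambda\to\mathbb Z/7$. By (2), the roots of $V_1$ are exactly the vectors of norm $2/7$ and nonzero degree. A root of degree $r$ has multiplicity equal to the dimension of the space $T$ of $M^r$.

Write the roots of $A_6$ as $\varepsilon_i-\varepsilon_j$, for distinct $i,j\in\mathbb Z/7$. No root has degree zero, so the seven residues $\deg(\varepsilon_i-\varepsilon_0)$ are distinct. After relabelling, we may assume $\deg(\varepsilon_i-\varepsilon_j)=i-j$.

The roots of degree $r$ are then the seven vectors $\varepsilon_{i+r}-\varepsilon_i$. Put $\beta_i=\varepsilon_{i+1}-\varepsilon_i$. Root spaces are one-dimensional and all weights in (2) are at least 1, so all the assertions follow. $\square$

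### The primes 3 and 5

The same proof applies for $p=3$ and $p=5$. Take $\tau\in M_{24}$ of cycle type $1^sp^s$, where $s=24/(p+1)$, and number the basis so that $\tau$ fixes $e_1,e_2,e_3$. Let $w=2e_1$. Let $v=e_1+e_2+2e_3$ if $p=3$, and $v=e_1+3e_2$ if $p=5$. Then $(*)$ holds with $p$ in place of 7.

Now $\dim\mathfrak t=2s$ and $\rho=1-1/p$, so Step 1 gives $\mathfrak t$-weights of norm $2/p$. Equation (3) becomes
$$
\frac2p\,(d-2s)=2s\cdot\frac{d-24}{12},
$$
whose solution is again $d=48$. Step 3 gives $h=k=p$ for every simple ideal. The orbifolds therefore have weight one Lie algebras $A_{2,3}^6$ and $A_{4,5}^2$. These cases were first constructed, from other lattices, in [SS] and [EMS1].
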